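\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newenvironment{pf}{\noindent{\sl Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\hsig}{\hat{\sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\large\bf CROSSED PRODUCTS AS ALGEBRAS OF OPERATORS}\\[18pt]
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\noindent{\bf Abstract} We give a short proof of Brzezi\'nski's theorem on
crossed products of an algebra with a vector space, and in particular with a
coalgebra. Three of his conditions are read as rules for reordering two
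families of operators, and associativity follows from a single chain of
inclusions. The criterion for equivalence of coalgebra crossed products is
then deduced by transport of structure. An appendix shows that the
associativity argument works in every monoidal category, and so covers the
dual theorem.
\end{quote}

\section{Introduction}

Crossed products by a bialgebra go back to Sweedler \cite{Swe}, and took their
general form in \cite{BCM} and \cite{DT}. Motivated by the theory of coalgebra
bundles \cite{BM}, Brzezi\'nski \cite{Brz} replaced the bialgebra by a
coalgebra. His construction rests on a description of all algebra structures
on $M\ot V$, for an algebra $M$ and a vector space $V$, in which $M$ multiplies
from the left in the natural way \cite[Proposition~2.1]{Brz}. The original
proof expands a product of three general elements and rewrites one bracketing
into the other. The construction was later placed in the theory of wreaths
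\cite{LS} and of $M$-rings \cite{BC}, and extended to the weak setting
\cite{FGR1}. The most economical proof previously known to us is the one given
by $M$-rings. There one makes $M\ot V$ a bimodule, shows that the product is a
bimodule map on its tensor square over $M$, and reduces associativity on the
tensor cube over $M$ to generators.

In this paper we show only that the prospective right multiplications are
closed under composition. This takes one line, and evaluation at the unit then
gives associativity. Obtaining associativity from composition of operators is
an old idea. It is known as van der Waerden's trick \cite{vdW}, and is a
standard way of constructing skew polynomial rings \cite[Chapter~2]{GW}. Our
contribution is the observation that Brzezi\'nski's conditions are, as they
stand, the reordering rules which this idea needs. Section~2 proves
Propositions~2.1 and~2.2 of \cite{Brz} in this way. Section~3 proves the
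equivalence theorem of \cite{Brz} by comparing products along a left
$M$-linear bijection. That method is not new: it is used in \cite{Pan2} and
\cite{FGR2}, and the theorem was related to invariance under twisting in
\cite{Pan1}. None of the results just cited is used in our proofs.

We work over an arbitrary field $k$. Algebras are associative and unital,
$\mu$ is the product of $M$, and $\mu^2=\mu\circ(\mu\ot\id)$. A coalgebra $C$
has counit $\eps$ and coproduct $\Delta c=c\sw1\ot c\sw2$, with summation
suppressed. The convolution of $f,g:C\to M$ is $(f*g)(c)=f(c\sw1)g(c\sw2)$. The
space $M\ot V$ is always a left $M$-module by $x\cdot(y\ot v)=xy\ot v$. For
linear spaces $\mathcal X,\mathcal Y$ of operators, $\mathcal{XY}$ is the span
of the products.

\section{Associativity of Crossed Products}

We treat a general vector space first, and a coalgebra afterwards.

\begin{prop}\label{main}
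Let $M$ be an algebra, $V$ a vector space and $e\in V$. Put $E=M\ot V$ and
$\one=1\ot e$. The associative products on $E$ with unit $\one$ such that
\begin{equation}\label{left}
(x\ot e)(y\ot v)=xy\ot v\qquad (x,y\in M,\ v\in V)
\end{equation}
are exactly the maps
\begin{equation}\label{prod}
\mu_E=(\mu^2\ot\id_V)\circ(\id_M\ot\id_M\ot\hsig)\circ(\id_M\ot\hrho\ot\id_V),
\end{equation}
where $\hrho:V\ot M\to E$ and $\hsig:V\ot V\to E$ are linear maps satisfying
\begin{itemize}
\item[(a)] $\hrho(e,x)=x\ot e$ and $\hrho(v,1)=1\ot v$ for all $x\in M$,
$v\in V$;
\item[(b)] $\hrho\circ(\id_V\ot\mu)
=(\mu\ot\id_V)\circ(\id_M\ot\hrho)\circ(\hrho\ot\id_M)$;
\item[(c)] $\hsig(e,v)=\hsig(v,e)=1\ot v$ for all $v\in V$;
\item[(d)] $(\mu\ot\id_V)\circ(\id_M\ot\hsig)\circ(\hrho\ot\id_V)\circ
(\id_V\ot\hsig)$\\
\hspace*{3em}$=(\mu\ot\id_V)\circ(\id_M\ot\hsig)\circ(\hsig\ot\id_V)$;
\item[(e)] $(\mu\ot\id_V)\circ(\id_M\ot\hsig)\circ(\hrho\ot\id_V)\circ
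(\id_V\ot\hrho)$\\
\hspace*{3em}$=(\mu\ot\id_V)\circ(\id_M\ot\hrho)\circ(\hsig\ot\id_M)$.
\end{itemize}
Conditions (a) and (c) alone ensure that the product (\ref{prod}) has unit
$\one$, satisfies (\ref{left}), and determines the two maps by
\begin{equation}\label{recover}
\hrho(v,x)=(1\ot v)(x\ot e),\qquad \hsig(v,w)=(1\ot v)(1\ot w).
\end{equation}
\end{prop}

\begin{pf}
We write operators on $E$ to the right of their arguments. A left $M$-linear
operator is specified by its values on $1\ot V$. Given any linear maps $\hrho$
and $\hsig$, define such operators by
\[
(1\ot u)T_x=\hrho(u,x),\qquad (1\ot u)S_v=\hsig(u,v),\qquad
R_{x\ot v}=T_xS_v ,
\]
with $R_q$ linear in $q\in E$. Then (\ref{prod}) reads $pq=pR_q$, and the five
conditions read
\[
\begin{array}{ll}
\mbox{(a)}\quad \one T_x=x\ot e,\quad T_1=\id, \qquad\qquad&
\mbox{(b)}\quad T_{xy}=T_xT_y,\\[3pt]
\mbox{(c)}\quad \one S_v=1\ot v,\quad S_e=\id, &
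\mbox{(d)}\quad R_{\hsig(v,w)}=S_vS_w,\\[3pt]
&\mbox{(e)}\quad R_{\hrho(v,x)}=S_vT_x .
\end{array}
\]
Indeed, applying the identities on the right to $1\ot u$ gives the original
(b), (d), (e) at $u\ot x\ot y$, $u\ot v\ot w$, $u\ot v\ot x$ respectively.

Assume (a) and (c). Then $R_{x\ot e}=T_x$ and $R_{1\ot v}=S_v$, which gives
(\ref{recover}) and $R_{\one}=\id$. Also
$\one R_{x\ot v}=(x\cdot\one)S_v=x\ot v$. Hence $\one$ is a unit, and
(\ref{left}) follows by $M$-linearity.

Assume (b), (d), (e) as well. Let $\cT$, $\cS$ and $\cR=\cT\cS$ be the spaces
of all $T_x$, all $S_v$ and all $R_q$. Then
\begin{equation}\label{chain}
\cR\cR=\cT(\cS\cT)\cS
\overset{\rm (e)}{\subseteq}\cT\cT(\cS\cS)
\overset{\rm (d)}{\subseteq}\cT\cT\cT\cS
\overset{\rm (b)}{\subseteq}\cT\cS=\cR .
\end{equation}
So for $q,r\in E$ we have $R_qR_r=R_s$ for some $s\in E$. Applying both sides
to $\one$ shows that $s=qr$. Applying them to $p$ now gives $(pq)r=p(qr)$.

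Conversely, take an associative product with unit $\one$ satisfying
(\ref{left}), and define $\hrho$, $\hsig$ by (\ref{recover}). Right
multiplications are left $M$-linear, by (\ref{left}) and associativity. Thus
$T_x$ and $S_v$ are the right multiplications by $x\ot e$ and $1\ot v$. As
$x\ot v=(x\ot e)(1\ot v)$, each $R_q$ is the right multiplication by $q$, which
is (\ref{prod}). Now (a) and (c) are cases of the unit law, and (b), (d), (e)
are cases of $R_{qr}=R_qR_r$.
\end{pf}

\begin{rem}\rm
The chain (\ref{chain}) is modelled on the proof that a product of two
permutable subgroups is a subgroup. It does not keep track of the element $s$,
because the unit recovers $s$ afterwards. Carrying $s$ through each reordering
is what produces the long computation in \cite{Brz}. The operators $T_x$ give
the right action used in the $M$-ring proof, but tensor products over $M$ and
bilinearity of the product play no part here.
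\end{rem}

We now recall the setting of \cite{BM} and \cite{Brz}. {\em Entwining data}
$(P,C,\psi,e,\psi^C)$ consist of an algebra $P$, a coalgebra $C$, a group-like
element $e\in C$, and linear maps
\begin{align*}
\psi&:C\ot P\to P\ot C, & c\ot u&\mapsto u_\alpha\ot c^\alpha,\\
\psi^C&:C\ot C\to C\ot C, & b\ot c&\mapsto c_A\ot b^A,
\end{align*}
such that $\psi^C(e\ot c)=\Delta c$ and
\begin{align}
(uv)_\alpha\ot c^\alpha&=u_\alpha v_\beta\ot c^{\alpha\beta},&
1_\alpha\ot c^\alpha&=1\ot c,\label{entA}\\
u_\alpha\ot\Delta(c^\alpha)&=u_{\alpha\beta}\ot c\sw1^{\beta}\ot
c\sw2^{\alpha},& u_\alpha\eps(c^\alpha)&=\eps(c)u,\label{entB}\\
c_A\ot\Delta(b^A)&=c_{AB}\ot b\sw1^{B}\ot b\sw2^{A},&
c_A\eps(b^A)&=\eps(b)c.\label{entC}
\end{align}
Here $c\sw2^{\alpha}$ means $(c\sw2)^{\alpha}$. By (\ref{entA}), the space
$M=\{x\in P\mid\psi(e\ot x)=x\ot e\}$ is a subalgebra of $P$. For a linear map
$f:C\ot P\to P$, respectively $f:C\ot C\to P$, we put
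\begin{equation}\label{hat}
\hat f(b,u)=f(b\sw1,u_\alpha)\ot b\sw2^{\alpha},\quad\mbox{respectively}\quad
\hat f(b,c)=f(b\sw1,c_A)\ot b\sw2^{A}.
\end{equation}
In both cases $(\id\ot\eps)\circ\hat f=f$, by (\ref{entB}) and (\ref{entC}).

\begin{prop}\label{coalg}
Given entwining data, let $\rho:C\ot P\to P$ and $\sigma:C\ot C\to M$ be linear
maps such that, for $x,y\in M$ and $c\in C$,
\begin{itemize}
\item[(i)] $\rho(e,x)=x$ and $\rho(c,1)=\eps(c)$;
\item[(ii)] $\rho(c\sw1,x_\alpha)\ot c\sw2^{\alpha}\in M\ot C$;
\item[(iii)] $\rho(c\sw1,(xy)_\alpha)\ot c\sw2^{\alpha}
=\rho(c\sw1,x_\alpha)\,\rho\big((c\sw2^{\alpha})\sw1,y_\beta\big)\ot
(c\sw2^{\alpha})\sw2^{\beta}$;
\item[(iv)] $\sigma(e,c)=\eps(c)$ and $\sigma(c\sw1,e_A)\ot c\sw2^{A}=1\ot c$.
\end{itemize}
Then $1\ot e$ is a unit for the product on $M\ot C$ given by
\begin{equation}\label{cprod}
(x\ot b)(y\ot c)=x\,\rho(b\sw1,y_\alpha)\,
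\sigma\big((b\sw2^{\alpha})\sw1,c_A\big)\ot(b\sw2^{\alpha})\sw2^{A}.
\end{equation}
This product is associative if and only if, for all $a,b,c\in C$ and $x\in M$,
\begin{multline}\label{cocycle}
\rho\big(a\sw1,\sigma(b\sw1,c_A)_\alpha\big)\,
\sigma\big((a\sw2^{\alpha})\sw1,(b\sw2^{A})_B\big)\ot
(a\sw2^{\alpha})\sw2^{B}\\
=\sigma(a\sw1,b_A)\,\sigma\big((a\sw2^{A})\sw1,c_B\big)\ot(a\sw2^{A})\sw2^{B}
\end{multline}
and
\begin{multline}\label{twisted}
\rho\big(a\sw1,\rho(b\sw1,x_\alpha)_\beta\big)\,
\sigma\big((a\sw2^{\beta})\sw1,(b\sw2^{\alpha})_A\big)\ot
(a\sw2^{\beta})\sw2^{A}\\
=\sigma(a\sw1,b_A)\,\rho\big((a\sw2^{A})\sw1,x_\alpha\big)\ot
(a\sw2^{A})\sw2^{\alpha}.
\end{multline}
\end{prop}

\begin{pf}
Take $V=C$ and form $\hrho$, $\hsig$ by (\ref{hat}). Condition (ii) says that
$\hrho$ restricts to a map $C\ot M\to M\ot C$. Substituting (\ref{hat}) into
(\ref{prod}), (b), (d) and (e) yields (\ref{cprod}), (iii), (\ref{cocycle}) and
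(\ref{twisted}) respectively, with no further rewriting. Moreover, for
$x\in M$,
\begin{gather*}
\hrho(e,x)=\rho(e,x)\ot e,\qquad \hrho(c,1)=\rho(c\sw1,1)\ot c\sw2,\\
\hsig(e,c)=\sigma(e,c\sw1)\ot c\sw2,\qquad
\hsig(c,e)=\sigma(c\sw1,e_A)\ot c\sw2^{A}.
\end{gather*}
So (i) is equivalent to (a), and (iv) to (c); to pass from (a) and (c) to the
counit formulae, apply $\id\ot\eps$. Proposition~\ref{main} now gives the unit,
and shows that (\ref{cocycle}) and (\ref{twisted}) are sufficient for
associativity. They are necessary because, by (\ref{recover}), no other pair
satisfying (a) and (c) gives the same product.
\end{pf}

A pair $(\rho,\sigma)$ satisfying (i)--(iv), (\ref{cocycle}) and
(\ref{twisted}) is called {\em crossed product data}, and the resulting algebra
is written $M\rtimes_{\rho,\sigma}C$. By the proof above, $(\rho,\sigma)$ are
crossed product data precisely when $\hrho(C\ot M)\subseteq M\ot C$ and
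$\hrho,\hsig$ satisfy (a)--(e).

\section{Equivalence of Crossed Products}

Fix entwining data. For a linear map $g:C\to M$ put
\[
\Theta_g(x\ot c)=xg(c\sw1)\ot c\sw2 ,
\]
for $x\in M$, or more generally for $x\in P$. The maps $\Theta_g$ are exactly
the left $M$-linear endomorphisms of $M\ot C$ that are colinear for the
coaction $\id\ot\Delta$; such a map $\Theta$ determines $g$ by
$g(c)=(\id\ot\eps)\Theta(1\ot c)$. Furthermore
$\Theta_g\circ\Theta_f=\Theta_{f*g}$, and the inverse of a linear and colinear
bijection is linear and colinear. Hence $\Theta_g$ is bijective on $M\ot C$ if
and only if $g$ is convolution invertible.

A {\em gauge transformation} is a convolution invertible map $\gamma:C\to M$
such that $\gamma(e)=1$ and
\begin{equation}\label{gauge}
\gamma(c\sw1)_\alpha\ot(c\sw2)_A\ot b^{\alpha A}
=\gamma\big((c_A)\sw1\big)\ot(c_A)\sw2\ot b^A\qquad(b,c\in C).
\end{equation}

\begin{prop}\label{transport}
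Let $(\rho,\sigma)$ be crossed product data and $\gamma$ a gauge
transformation. Then
\begin{align*}
\rho^\gamma(b,u)&=\gamma(b\sw1)\,\rho(b\sw2,u_\alpha)\,
\gamma^{-1}(b\sw3^{\alpha}),\\
\sigma^\gamma(b,c)&=\gamma(b\sw1)\,
\rho\big(b\sw2,\gamma((c_A)\sw1)_\alpha\big)\,
\sigma\big(b\sw3^{\alpha},(c_A)\sw2\big)\,\gamma^{-1}(b\sw4^{A})
\end{align*}
are crossed product data, and
$\Theta_\gamma:M\rtimes_{\rho^\gamma,\sigma^\gamma}C\to
M\rtimes_{\rho,\sigma}C$ is an isomorphism of algebras.
\end{prop}

\begin{pf}
The bijection $\Theta_\gamma$ is left $M$-linear and fixes each $x\ot e$.
Therefore
\[
p\bullet q=\Theta_{\gamma^{-1}}\big(\Theta_\gamma(p)\,\Theta_\gamma(q)\big),
\]
computed in $M\rtimes_{\rho,\sigma}C$, is an associative product with unit
$\one$ satisfying (\ref{left}). By Proposition~\ref{main} it is the product
(\ref{prod}) of the two maps (\ref{recover}), and these satisfy (a)--(e). It
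remains to identify them with $\widehat{\rho^\gamma}$ and
$\widehat{\sigma^\gamma}$. Put
\[
f_1(b,u)=\gamma(b\sw1)\rho(b\sw2,u),\qquad
f_2(b,c)=\gamma(b\sw1)\rho\big(b\sw2,\gamma(c\sw1)_\alpha\big)
\sigma(b\sw3^{\alpha},c\sw2).
\]
By (ii), $f_2$ takes values in $M$, and hence so does $\sigma^\gamma$. We have
$\Theta_\gamma(1\ot b)\,(x\ot e)=\hat f_1(b,x)$. Using (\ref{cprod}) with
(\ref{entB}), and then (\ref{gauge}), we also have
\begin{align*}
\Theta_\gamma(1\ot b)\,\Theta_\gamma(1\ot c)
&=\gamma(b\sw1)\rho\big(b\sw2,\gamma(c\sw1)_{\alpha\beta}\big)
\sigma\big(b\sw3^{\beta},(c\sw2)_A\big)\ot b\sw4^{\alpha A}\\
&=\hat f_2(b,c).
\end{align*}
Now apply $\Theta_{\gamma^{-1}}$. By (\ref{entB}) and (\ref{entC}),
\begin{align*}
(1\ot b)\bullet(x\ot e)
&=f_1(b\sw1,x_{\alpha\beta})\gamma^{-1}(b\sw2^{\beta})\ot b\sw3^{\alpha}
=\widehat{\rho^\gamma}(b,x),\\
(1\ot b)\bullet(1\ot c)
&=f_2(b\sw1,c_{AB})\gamma^{-1}(b\sw2^{B})\ot b\sw3^{A}
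=\widehat{\sigma^\gamma}(b,c),
\end{align*}
as required.
\end{pf}

\begin{df}\rm
Crossed product data $(\rho,\sigma)$ and $(\rho',\sigma')$ are {\em gauge
equivalent} if, for some gauge transformation $\gamma$, we have
$\sigma'=\sigma^\gamma$, and $\widehat{\rho'}=\widehat{\rho^\gamma}$ on
$C\ot M$. The corresponding crossed products are {\em equivalent} if there is a
left $M$-linear algebra isomorphism
$\Theta:M\rtimes_{\rho',\sigma'}C\to M\rtimes_{\rho,\sigma}C$ for which
$\tilde\Theta(c)=\Theta(1\ot c)$ satisfies
\begin{equation}\label{cov}
(\id_P\ot\psi^C)\circ(\psi\ot\id_C)\circ(\id_C\ot\tilde\Theta)
=(\tilde\Theta\ot\id_C)\circ\psi^C .
\end{equation}
\end{df}

\begin{prop}
Two crossed products with the same entwining data are equivalent if and only
if their crossed product data are gauge equivalent.
\end{prop}

\begin{pf}
For $\Theta=\Theta_\gamma$, equation (\ref{cov}) evaluated at $b\ot c$ is
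(\ref{gauge}). So gauge equivalent data give equivalent crossed products, by
Proposition~\ref{transport}.

Conversely, let $\Theta$ be an equivalence. Evaluating (\ref{cov}) at $e\ot c$
gives $(\id\ot\Delta)\tilde\Theta(c)=\tilde\Theta(c\sw1)\ot c\sw2$. Thus
$\Theta$ is colinear, and $\Theta=\Theta_\gamma$ with $\gamma$ convolution
invertible. From $\Theta(\one)=\one$ we get $\gamma(e)=1$, and (\ref{cov})
gives (\ref{gauge}). By Proposition~\ref{transport}, the products defined by
$(\rho',\sigma')$ and by $(\rho^\gamma,\sigma^\gamma)$ are pull-backs of the
same product along $\Theta$, so they coincide. By (\ref{recover}),
$\widehat{\rho'}=\widehat{\rho^\gamma}$ on $C\ot M$ and
$\widehat{\sigma'}=\widehat{\sigma^\gamma}$. Applying $\id\ot\eps$ to the
latter gives $\sigma'=\sigma^\gamma$.
\end{pf}

\appendix
\section*{Appendix. Monoidal Categories and Duality}
\setcounter{section}{1}
\setcounter{prop}{0}

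The proof of Proposition~\ref{main} does not depend on the use of elements.
Let $(M,\mu,\eta)$ be a monoid in a strict monoidal category with unit object
$I$, and let $e:I\to V$ be a morphism. Put $E=M\ot V$ and
\[
\one=\eta\ot e,\qquad i=\id_M\ot e,\qquad j=\eta\ot\id_V,\qquad
\lambda=\mu\ot\id_V .
\]
Condition (\ref{left}) for a product $m:E\ot E\to E$ becomes
$m\circ(i\ot\id_E)=\lambda$. Condition (a) becomes $\hrho\circ(e\ot\id)=i$ and
$\hrho\circ(\id\ot\eta)=j$, and (c) becomes
$\hsig\circ(e\ot\id)=\hsig\circ(\id\ot e)=j$. The following extension is known
(see \cite{LS}, \cite{FGR2}); we record that the same argument proves it.

\begin{prop}
In this setting the associative products on $E$ with unit $\one$ satisfying
(\ref{left}) are exactly the morphisms (\ref{prod}) with $\hrho$, $\hsig$
subject to (a)--(e).
\end{prop}

\begin{pf}
By an operator we now mean a left $M$-linear morphism $F:E\ot X\to E$, for some
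object $X$. It is determined by $F\circ(j\ot\id_X)$. For another operator
$G:E\ot Y\to E$ and a morphism $f:X'\to X$, put
\[
FG=G\circ(F\ot\id_Y),\qquad F_f=F\circ(\id_E\ot f).
\]
This product of operators is associative, and $F_fG_g=(FG)_{f\ot g}$. Write
$F\preceq G$ if $F=G_f$ for some $f$. Then $\preceq$ is a preorder compatible
with products, and it takes the place of inclusion.

Let $T=\lambda\circ(\id_M\ot\hrho)$ and $S=\lambda\circ(\id_M\ot\hsig)$. The
morphism (\ref{prod}) is $m=TS$. Conditions (b), (d), (e) read $T_\mu=TT$,
$m_{\hsig}=SS$, $m_{\hrho}=ST$. Conditions (a) and (c) give
$m_{\one}=T_\eta S_e=\id$ and $m\circ(\one\ot\id)=S\circ(i\ot\id)=\id$, and
then (\ref{left}) holds by $M$-linearity. As in (\ref{chain}),
\[
mm=TSTS\preceq TTSS\preceq TTTS\preceq TS=m .
\]
So $mm=m_f$ for some $f:E\ot E\to E$. Composing with $\one\ot\id_{E\ot E}$
gives $f=m$, and $mm=m_m$ is the associative law.

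Conversely, an associative product $m$ with unit $\one$ satisfying
(\ref{left}) is an operator, and $m_fm_g=m_{m\circ(f\ot g)}$. Put
$\hrho=m\circ(j\ot i)$ and $\hsig=m\circ(j\ot j)$, so that $T=m_i$ and $S=m_j$.
Then (d) and (e) hold, and (a) and (c) follow from the unit law. Finally
(\ref{left}) gives $m\circ(i\ot j)=\id_E$ and $m\circ(i\ot i)=i\circ\mu$,
whence $TS=m$ and (b).
\end{pf}

In the opposite of the category of vector spaces, a monoid is a coalgebra $C$
and $e$ is a functional $\kappa$ on $V$. The proposition then describes all
coalgebra structures on $C\ot V$ with counit $\eps\ot\kappa$ such that
$(\id_C\ot\kappa\ot\id_{C\ot V})\circ\Delta_{C\ot V}=\Delta\ot\id_V$. They are
given by (\ref{prod}) and (a)--(e) with all arrows reversed. This is the dual
of Proposition~\ref{main} stated in the appendix of \cite{Brz}.

\end{document}
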